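\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{K\"ahler-Ricci flow, conserved quantities, and K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Sun and Wang that the
K\"ahler-Ricci flow on a Fano manifold has only one Gromov-Hausdorff limit,
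and that for a K-stable manifold this limit is a K\"ahler-Einstein metric on
the manifold itself. Near one limit, and after a small change of frame, the
flow conserves the invariant polynomials on a slice in the Hilbert scheme.
This yields both the uniqueness and a test configuration whose central fiber
is the limit.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $X$ denotes a Fano manifold of complex dimension $n$. A test
configuration for $X$ is \emph{special} if its central fiber is a
$\mathbb Q$-Fano variety. Following \cite{Tian97, CDS}, we call $X$
\emph{K-stable} if the Futaki invariant of every special test configuration is
non-negative, and is zero only when the central fiber is isomorphic to $X$.
This condition is now often called K-polystability. By the solution of the
Yau-Tian-Donaldson conjecture for Fano manifolds \cite{CDS, Tian15}, it
implies that $X$ has a K\"ahler-Einstein metric. Other approaches to the
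existence problem use the continuity method \cite{DaSz} or the variational
method \cite{BBJ}.

Our subject is the approach through the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}\omega(t)=\omega(t)-\Ric(\omega(t)),
\qquad \omega(0)\in 2\pi c_1(X),
\end{equation}
which exists for all $t\geq 0$ and carries information also when $X$ is
unstable. The starting point is the solution of the Hamilton-Tian conjecture.

\begin{thm}[Chen-Wang \cite{CW}; see also \cite{Bam, WZ1}]\label{HT}
Every sequence $t_j\to\infty$ has a subsequence along which
$(X,\omega(t_j))$ converges in the Gromov-Hausdorff sense to a
$\mathbb Q$-Fano variety $Z$ with a weak K\"ahler-Ricci soliton
$(\omega_Z,V)$.
\end{thm}

The full statement is recalled in Section \ref{input}. We shall give a new
proof of the following theorem. Parts (1) and (3) form the main theorem of
Chen, Sun and Wang \cite{CSW}, and part (2) is our link between them.

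\begin{thm}\label{main}
Let $\omega(t)$ be any solution of \eqref{flow}.
\begin{enumerate}
\item[(1)] Up to isomorphism, the limit $(Z,\omega_Z,V)$ is the same for all
sequences.
\item[(2)] $Z$ is the central fiber of a special test configuration for $X$
whose Futaki invariant is negative if $V\neq 0$, and zero if $V=0$.
\item[(3)] If $X$ is K-stable, then $Z\cong X$ and $\omega_Z$ is a smooth
K\"ahler-Einstein metric.
\end{enumerate}
\end{thm}

The proof in \cite{CSW} is modeled on the work of Donaldson and Sun
\cite{DS2}, and is global in time. It first shows, by means of the modified
Futaki invariant and a countability argument, that all limits have the same
soliton vector field. A study of growth rates then produces a filtration of
the anticanonical ring, and hence an intermediate variety $\overline X$. A
slice argument is applied to the orbit closure of $\overline X$, and normality
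and the Futaki invariant are carried back from $Z$ to $\overline X$.
K\"ahler-Einstein limits are treated separately, using Perelman's entropy.
Wang and Zhu \cite{WZ2} gave a variant, which also begins with the uniqueness
of the vector field and which follows \cite{CSW} when $\Aut(Z)$ is not
reductive. The later works \cite{DeSz, HL, BLXZ} characterize $\overline X$
and $Z$ algebraically, and rely on \cite{CSW} for the connection with the
flow.

Our proof is local. We fix one limit, and look only at the intervals of time
which the flow spends near it. On these intervals the inverse function theorem
gives frames in which the image of $X$ in the Hilbert scheme stays in a linear
slice, and is moved by the reductive stabilizer of the limit. Invariant
polynomials on the slice are therefore conserved, however long the interval
may be. This prevents the flow from drifting away, and the Hilbert-Mumford
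criterion then degenerates $X$ directly to $Z$. In this way we avoid the prior
uniqueness of the vector field, the modified Futaki invariant, the filtration,
the variety $\overline X$, and the entropy argument. We also quote only the
convergence of time slices, whereas \cite{CSW} needs the convergence of the
flows over time intervals. The other results we quote, notably the uniqueness
and reductivity theorems of Berman and Witt Nystr\"om \cite{BW}, are inputs to
\cite{CSW} as well. No result proved in \cite{CSW} is used.

Several ingredients are borrowed. The moving orthonormal frame in Section
\ref{path} is from \cite{CSW}. The linear slice is Donaldson's \cite{Do}, and
the device of starting from a limit with the largest orbit is from
\cite{DS2, CSW}. Exit arguments near a slice occur in the K\"ahler-Einstein
setting in \cite{LWX1}, and the merging of two commuting degenerations into
one occurs in \cite{LWX2}. Lemma \ref{block} is a form of the classical
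stability of exponential dichotomies \cite{Cop}, proved by a standard method
of hyperbolic dynamics. Our contribution is to combine these into a
conservation law for the flow, and to verify its hypotheses on a single time
slice.

Section \ref{fd} contains the finite dimensional argument, and Section
\ref{krf} applies it to the flow.

\section{A finite dimensional result}\label{fd}

Write $G=GL(N,\C)$, $K=U(N)$ and $\mathfrak g=\Lie(G)$, and let $|\cdot|$ be
the operator norm on $\mathfrak g$. Let $E$ be an algebraic representation of
$G$. Then $G$ acts on $\PP(E)\times\mathfrak g$, by conjugation on the second
factor. We fix a $K$-invariant product Riemannian metric on this space, with
distance $d$.

Consider a smooth path $p(t)=(x(t),\Lambda(t))$, $t\geq 0$, in
$\PP(E)\times\mathfrak g$, where $\Lambda(t)$ is Hermitian and bounded, and
\begin{equation}\label{star}
\dot x(t)=\Lambda(t).x(t),\qquad \lim_{t\to\infty}\dot p(t)=0. \tag{$*$}
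\end{equation}
Let $\mathcal C$ be the set of its sequential limits as $t\to\infty$. By
\eqref{star}, $x(t)$ stays in $G.x(0)$, and for each
$(z,\Lambda)\in\mathcal C$ the group $e^{\C\Lambda}$ fixes $z$. We make two
assumptions.

\begin{itemize}
\item[\textbf{(R)}] Each point of $\mathcal C$ has a reductive stabilizer in
$G$.
\item[\textbf{(U)}] If $(z,\Lambda),(z',\Lambda')\in\mathcal C$ and
$z'\in G.z$, then $(z',\Lambda')\in K.(z,\Lambda)$.
\end{itemize}

\noindent We do not assume that the spectrum of $\Lambda(t)$ converges. An
element of the Lie algebra of an algebraic torus in $G$ will be called
\emph{rational} if its eigenvalues are rational.

\begin{thm}\label{fdthm}
Under these assumptions, $\mathcal C\subset K.p$ for some
$p=(z,\Lambda)\in\mathcal C$. Moreover, there are a point $y\in G.x(0)$ and an
algebraic torus $T\subset G$ fixing $z$, such that $\Lambda$ is a limit of
rational elements $\zeta\in\Lie(T)$ with
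$\lim_{t\to\infty}e^{t\zeta}.y=z$.
\end{thm}

Choose $p=(z,\Lambda)\in\mathcal C$ so that $\dim G.z$ is as large as
possible. Let $L\subset G$ be the centralizer of $\Lambda$, and let $H$ be the
stabilizer of $z$ in $L$. Denote their Lie algebras by $\mathfrak l$ and
$\mathfrak h$. The group $H$ is reductive by (R), and $e^{\C\Lambda}$ lies in
its center. We need two lemmas, both instances of the inverse function
theorem. The first reduces $G$ to $L$, and the second reduces $L$ to $H$.

\begin{lem}\label{block}
For each sufficiently small $\epsilon>0$ there is $\kappa\in(0,\epsilon)$ with
the following property. If $(B_i)_{i\in\Z}$ are matrices with
$|B_i-e^\Lambda|\leq\kappa$, then there are $c_i\in G$ such that
\[
|c_i-1|\leq\epsilon,\qquad c_{i+1}B_ic_i^{-1}\in L\qquad (i\in\Z).
\]
Moreover, $c_{i_j}\to 1$ along any sequence of indices $i_j$ such that
$B_{i_j+k}\to e^\Lambda$ for every fixed $k\in\Z$.
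\end{lem}

\begin{proof}
We may take $D=e^\Lambda$ to be diagonal, with entries $d_\alpha>0$. Then
$\mathfrak g=\mathfrak n\oplus\mathfrak l$, where $\mathfrak n$ consists of
the matrices supported on the entries $(\alpha,\beta)$ with
$d_\alpha\neq d_\beta$. The map
\[
F:\ell^\infty(\Z,\mathfrak n)\times\ell^\infty(\Z,\mathfrak l)
\to\ell^\infty(\Z,\mathfrak g),\qquad
F(w,b)_i=(1+w_{i+1})^{-1}b_i(1+w_i),
\]
is defined and smooth near the constant sequence $(0,D)$, which it sends to
$D$. Its derivative there is
\[
(w,b)\mapsto (Dw_i-w_{i+1}D+b_i)_{i\in\Z}.
\]
This is the identity on the second factor. On the $(\alpha,\beta)$ entry of
the first factor it is $d_\alpha-d_\beta\Sigma$, where $\Sigma$ is the shift
on $\ell^\infty(\Z,\C)$. Since $\Sigma$ is an invertible isometry and
$d_\alpha\neq d_\beta$, a Neumann series inverts this operator. So for small
$\epsilon$ the map $F$ is injective on the closed $\epsilon$-ball about
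$(0,D)$, and the image of this ball contains a closed $\kappa$-ball about $D$.
Solve $F(w,b)=B$ in the ball, and put $c_i=1+w_i$.

For the last assertion, consider the shifted sequences
$(w_{i_j+k},b_{i_j+k})_{k\in\Z}$. Any termwise subsequential limit lies in the
same closed ball and is sent by $F$ to $D$, so it equals $(0,D)$.
\end{proof}

Since $H$ is reductive, the line $z\subset E$ has an $H$-invariant complement
$E'$. The affine chart $\PP(E)\setminus\PP(E')=\mathrm{Hom}(z,E')$ is a vector
space with origin $z$, on which $H$ acts linearly. Let $S$ be an $H$-invariant
complement in this vector space to the tangent space $\mathfrak l.z$. We
regard $S$ both as a representation of $H$ and as a subset of $\PP(E)$, so
that $0\in S$ is the point $z$.

\begin{lem}\label{slice}
There is a continuous map $\pi$ from a neighborhood of $z$ in $\PP(E)$ to $S$,
with $\pi(z)=0$ and $\pi(x)\in L.x$. On a compact neighborhood $\mathcal U$ of
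$(z,e^\Lambda)$ in $\PP(E)\times L$ it satisfies
\[
\pi(b.x)=h(x,b).\pi(x),
\]
where $h:\mathcal U\to H$ is continuous and $h(z,e^\Lambda)=e^\Lambda$.
\end{lem}

\begin{proof}
Write $\mathfrak l=\mathfrak m\oplus\mathfrak h$. The map
$\mathfrak m\times S\to\PP(E)$, $(a,y)\mapsto e^a.y$, is a local
diffeomorphism at $(0,0)$. Define $\pi(e^a.y)=y$. Likewise
$\mathfrak m\times H\to L$, $(a,h)\mapsto e^ah$, is a local diffeomorphism at
$(0,e^\Lambda)$. So if $x=e^a.y$ is close to $z$ and $b$ is close to
$e^\Lambda$, then $be^a=e^{a'}h$, where $(a',h)$ is close to $(0,e^\Lambda)$
and depends continuously on $(x,b)$. Hence $b.x=e^{a'}.(h.y)$ and
$\pi(b.x)=h.y$.
\end{proof}

We use the Hilbert-Mumford criterion \cite{MFK} in the following form. If
$y\in S$ and $f(y)=f(0)$ for every $H$-invariant polynomial $f$ on $S$, then
$\lim_{t\to\infty}e^{t\eta}.y=0$ for the generator $\eta$ of some algebraic
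one-parameter subgroup $\C^*\to H$.

\begin{proof}[Proof of Theorem \ref{fdthm}]
For integers $i\geq 0$ put $\rho_i=d(p(i),K.p)$. Since $\dot p\to0$ and
$p\in\mathcal C$, we have
\begin{equation}\label{rho}
\rho_{i+1}-\rho_i\to 0,\qquad \liminf\rho_i=0,
\end{equation}
and the first assertion will follow once we know that $\rho_i\to0$.

\medskip\noindent\emph{Step 1. Moving the path into the slice.}
Let $A_i$ be the value at time $i+1$ of the solution of
$\dot A=\Lambda(t)A$ with $A(i)=1$. By \eqref{star},
$x(i+1)=A_i.x(i)$ and $A_i-e^{\Lambda(i)}\to0$.

Let $q_i$ be a point of $K.p$ nearest to $p(i)$, so that
$d(q_i,q_{i+1})\leq 2\rho_i+o(1)$. The orbit map $K\to K.p$ is an equivariant
submersion onto a compact submanifold. We can therefore choose $k_i\in K$
inductively with $q_i=k_i.p$ and $|k_{i+1}-k_i|\leq Cd(q_i,q_{i+1})$. Put
$B_i=k_{i+1}^{-1}A_ik_i$. As $d(k_i^{-1}.p(i),p)=\rho_i$, we obtain
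\begin{equation}\label{close}
d(k_i^{-1}.x(i),z)+|B_i-e^\Lambda|\leq C\rho_i+o(1).
\end{equation}

Fix a small $\epsilon\in(0,1)$, and take $\kappa$ from Lemma \ref{block}. Call
an index $i$ \emph{good} if $i\geq i_0$ and $\rho_i\leq\delta$. Here
$\delta>0$ and $i_0$ are chosen so that the left side of \eqref{close} is at
most $\kappa$ for good $i$. If $\limsup\rho_i>0$, we also require
$\delta<\limsup\rho_i$. For all other $i\in\Z$ we redefine $B_i=e^\Lambda$.
Now apply Lemma \ref{block}, and set
\[
x_i=c_ik_i^{-1}.x(i),\qquad b_i=c_{i+1}B_ic_i^{-1}\in L.
\]
For good $i$ we have $x_{i+1}=b_i.x_i$, and $(x_i,b_i)\in\mathcal U$ provided
$\epsilon$ was chosen small enough in terms of $\mathcal U$. Writing
$y_i=\pi(x_i)$ and $h_i=h(x_i,b_i)$, Lemma \ref{slice} gives
\begin{equation}\label{conserve}
y_i\in S\cap G.x(0),\qquad y_{i+1}=h_i.y_i,\qquad h_i\in H
\qquad\text{for good } i.
\end{equation}

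Suppose $i_j\to\infty$ and $\rho_{i_j}\to0$. Then $\rho_{i_j+k}\to0$ for each
fixed $k$ by \eqref{rho}, and so $B_{i_j+k}\to e^\Lambda$ by \eqref{close}.
Thus $c_{i_j}$ and $c_{i_j+1}$ tend to $1$, and
$(x_{i_j},b_{i_j})\to(z,e^\Lambda)$. This shows that
\begin{equation}\label{conv}
\rho_{i_j}\to0\quad\Longrightarrow\quad
y_{i_j}\to0,\quad h_{i_j}\to e^\Lambda.
\end{equation}

\medskip\noindent\emph{Step 2. The path cannot leave.}
Suppose $\limsup\rho_i>0$, so that $\rho_i>\delta$ infinitely often. Choose
good indices $m_j\to\infty$ with $\rho_{m_j}\to0$, and let $n_j$ be the last
index in the run of consecutive good indices starting at $m_j$. Then
$\rho_{n_j}\to\delta$ by \eqref{rho}. After passing to a subsequence,
\[
p(n_j)\to p'=(z',\Lambda')\in\mathcal C,\qquad d(p',K.p)=\delta,
\]
and $c_{n_j}k_{n_j}^{-1}\to g\in G$. Hence $y_{n_j}$ converges to
$y'=\pi(g.z')\in G.z'$.

By \eqref{conserve}, $y_{m_j}$ and $y_{n_j}$ lie in the same $H$-orbit. So for
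every $H$-invariant polynomial $f$ on $S$, \eqref{conv} gives
\[
f(y')=\lim f(y_{n_j})=\lim f(y_{m_j})=f(0).
\]
By the Hilbert-Mumford criterion,
$z\in\overline{H.y'}\subset\overline{G.z'}$. The boundary of an orbit consists
of orbits of smaller dimension, while $\dim G.z\geq\dim G.z'$ by our choice of
$p$. Hence $z\in G.z'$. Now (U) gives $p'\in K.p$, a contradiction. Therefore
$\rho_i\to0$.

\medskip\noindent\emph{Step 3. The degeneration.}
All indices from some $i_1$ on are now good, and $y_i\to0$ and
$h_i\to e^\Lambda$ by \eqref{conv}. Put $y=y_{i_1}$. By \eqref{conserve} we
have $0\in\overline{H.y}$, so the Hilbert-Mumford criterion gives $\eta$ with
$e^{t\eta}.y\to0$. The matrices $\Lambda$ and $\eta$ commute and are
diagonalizable, so the Zariski closure of $e^{\C\Lambda+\C\eta}$ is a torus
$T\subset H$. Both matrices lie in the real vector space
$\mathfrak t_\R\subset\Lie(T)$ of elements with real eigenvalues, in which the
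rational elements are dense.

Let $\mathcal W\subset\mathfrak t_\R^*$ be the set of weights of $T$ on $S$ in
which $y$ has a non-zero component. We claim that
\[
\chi(\eta)<0,\qquad \chi(\Lambda)\leq0\qquad(\chi\in\mathcal W).
\]
The first inequality holds by the choice of $\eta$. For the second, consider
an eigenspace of $\Lambda$ in $S$ with eigenvalue $\mu>0$. The group $H$
preserves every eigenspace, and on this one $h_i$ tends to the scalar
$e^\mu>1$. If $y$ had a non-zero component there, the corresponding components
of the $y_i$ would be non-zero and eventually increasing in norm. This is
impossible, since $y_i\to0$.

The open cone
$\{\zeta\in\mathfrak t_\R:\chi(\zeta)<0\text{ for all }\chi\in\mathcal W\}$
thus contains $\Lambda+s\eta$ for all $s>0$, and so it contains rational
elements arbitrarily close to $\Lambda$. For every $\zeta$ in this cone,
$e^{t\zeta}.y$ tends to the origin $z$ of $S$.
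\end{proof}

\section{Asymptotics of the flow}\label{krf}

\subsection{Notation and known results}\label{input}

A $\mathbb Q$-Fano variety is a normal projective variety $Z$ with log
terminal singularities and with $K_Z^{-1}$ ample. A \emph{weak K\"ahler-Ricci
soliton} on $Z$ is a pair $(\omega_Z,V)$, where $\omega_Z$ is a K\"ahler form
on $Z^{\reg}$ which is the curvature of a continuous metric on $K_Z^{-1}$, and
$V$ is a real holomorphic vector field with
\[
\LL_V\omega_Z=\omega_Z-\Ric(\omega_Z),\qquad \LL_{JV}\omega_Z=0.
\]
We write $\Phi_t\in\Aut(Z)$ for the flow of $V$. Our sign is chosen so that
$\Phi_t^*\omega_Z$ solves the flow equation on $Z^{\reg}$.

We identify a Hermitian metric on the anticanonical bundle with a volume form
$\Omega$; its curvature is $\Ric(\Omega)=-\ddb\log\Omega$. When $\omega$ is
one of the metrics $\omega(t)$, or a weak soliton, define its volume form
$\Omega$ and its Ricci potential $u$ by
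\[
\Ric(\Omega)=\omega,\quad \int\Omega=1,\qquad
u=\log\frac{\omega^n}{\Omega}+\mathrm{const},\quad \int u\,\Omega=0.
\]
On holomorphic sections of the $r$-th power of the anticanonical bundle we use
the inner product
\[
Q(s,s')=\int\langle s,s'\rangle_\Omega\,\Omega.
\]
These objects carry a subscript $t$ or $Z$ as appropriate, and integrals over
$Z$ are taken on $Z^{\reg}$. We put $\Delta=\mathrm{tr}_\omega\ddb$. The
following four results will be quoted.

\medskip\noindent\textbf{(A) Perelman's estimate} \cite{SeT}.
The functions $u_t$ and $\Delta u_t$ are bounded independently of $t$.

\medskip\noindent\textbf{(B) Compactness of time slices.}
There is an integer $r\geq1$ such that $K_X^{-r}$ is very ample and the
following holds, with $N=\dim H^0(X,K_X^{-r})$. Let $t_j\to\infty$, and let
$s^j$ be $Q_{t_j}$-orthonormal bases of $H^0(X,K_X^{-r})$. The pointwise norms
of these sections are uniformly bounded. After passing to a subsequence, there
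is a $\mathbb Q$-Fano variety $Z$ with a weak soliton $(\omega_Z,V)$ such
that:
\begin{itemize}
\item $(X,\omega(t_j))$ converges in the Gromov-Hausdorff sense to the
completion of $(Z^{\reg},\omega_Z)$.
\item Under smooth embeddings into $X$ of open sets exhausting $Z^{\reg}$, the
tensors $J$, $\omega(t_j)$, $\Omega_{t_j}$ and $s^j$ converge smoothly on
compact sets to $J_Z$, $\omega_Z$, $\Omega_Z$ and a basis $\sigma$ of
$H^0(Z,K_Z^{-r})$.
\item $K_Z^{-r}$ is a very ample line bundle, and the images of $X$ in
$\PP^{N-1}$ under $s^j$ converge in the Hilbert scheme to the image of $Z$
under $\sigma$.
\end{itemize}
This is the meaning of Theorem \ref{HT}. It is the convergence theorem and
partial $C^0$-estimate of \cite[Theorems 1.3 and 1.6]{CW}, in the polarized
formulation of \cite{DS1}; see also \cite{WZ1}, and the summary of \cite{CW}
in \cite[Section 3.2]{CSW}. These references integrate against $\omega^n$
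instead of $\Omega$. By (A) the two inner products are uniformly equivalent,
so their orthonormal bases differ by a relatively compact family in $G$, and
the statement is unaffected.

\medskip\noindent\textbf{(C) Uniqueness and reductivity}
\cite[Theorem 1.4 and its corollary]{BW}.
Two weak solitons on the same $\mathbb Q$-Fano variety $Z$, with possibly
different vector fields, are related by an automorphism of $Z$. If
$(\omega_Z,V)$ is a weak soliton, the group $\Aut(Z,V)$ of automorphisms
preserving $V$ is reductive.

\medskip\noindent\textbf{(D) The Futaki invariant} \cite{DT, Tian97, Ber}.
Let $X$ and a $\mathbb Q$-Fano variety $Z$ be embedded in $\PP^{N-1}$ by the
$r$-th powers of their anticanonical bundles. Suppose
$\lim_{t\to\infty}e^{t\zeta}.[X]=[Z]$ in the Hilbert scheme, with $\zeta$
rational. Then a positive multiple of $\zeta$ generates a special test
configuration for $X$ with central fiber $Z$. Its Futaki invariant is a
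positive multiple of
\[
\Fut(\zeta)=\int_Z\frac{\LL_\zeta\Omega_{FS}}{\Omega_{FS}}\,
\Ric(\Omega_{FS})^n .
\]
Here $\zeta$ also denotes the real vector field on $Z$ with flow $e^{t\zeta}$,
and $\Omega_{FS}$ is the metric on $K_Z^{-1}$ induced by any Fubini-Study
metric. The function $\Fut$ is real linear. If $Z$ has a weak
K\"ahler-Einstein metric, then $\Fut(\zeta)=0$; this is the main theorem of
\cite{Ber}, applied to the product configurations of $Z$ defined by
$\pm\zeta$.

\subsection{The path in the Hilbert scheme}\label{path}

Equation \eqref{flow} says that $\dot\omega=\ddb u$. Differentiating the
definitions of $\Omega$ and $u$, we find
\begin{equation}\label{evol}
\dot\Omega=-u\,\Omega,\qquad
\dot u=\Delta u+u+\int(u^2-\Delta u)\,\Omega,
\end{equation}
where the additive constants are fixed by $\int\Omega=1$ and
$\int u\,\Omega=0$. The integrand of $Q$ is homogeneous of degree $r+1$ in
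$\Omega$. So for fixed sections $s,s'$,
\begin{equation}\label{Qdot}
\begin{split}
\dot Q(s,s')&=-(r+1)\int u\,\langle s,s'\rangle_\Omega\,\Omega,\\
\ddot Q(s,s')&=(r+1)\int\big((r+1)u^2-\dot u\big)
\langle s,s'\rangle_\Omega\,\Omega.
\end{split}
\end{equation}
By \eqref{evol}, both derivatives are determined by a single time slice.

Given a Hermitian form $Q$ and a column $s=(s_1,\dots,s_N)^T$ of sections, let
$Q[s]$ be the matrix with entries $Q(s_\alpha,s_\beta)$. Thus
$Q[gs]=gQ[s]g^*$. Let $P_t$ be the $Q_t$-self-adjoint operator on
$H^0(X,K_X^{-r})$ defined by $\dot Q_t=-2Q_t(P_t\,\cdot\,,\cdot)$. Starting
from a $Q_0$-orthonormal basis and solving $\dot s_\alpha=P_ts_\alpha$, we get
a $Q_t$-orthonormal basis $s(t)$ for every $t$. It satisfies
\begin{equation}\label{frame}
\dot s=\Lambda(t)s,\qquad \Lambda(t)=-\tfrac12\dot Q_t[s],\qquad
\dot\Lambda(t)=2\Lambda(t)^2-\tfrac12\ddot Q_t[s].
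\end{equation}
The matrix $\Lambda(t)$ is Hermitian, and it is bounded by (A).

Embed the Hilbert scheme $G$-equivariantly as a closed subscheme of some
$\PP(E)$. Let $x(t)\in\PP(E)$ represent the image of $X$ under $s(t)$. Then
$\dot x=\Lambda(t).x$, and we put $p(t)=(x(t),\Lambda(t))$.

Similarly, let $(Z,\omega_Z,V)$ and $\sigma$ be a limit as in (B). Denote by
$[Z]\in\PP(E)$ the image of $Z$ under $\sigma$, and define a matrix
$\Lambda_Z$ by
\[
\Phi_t^*\sigma=e^{t\Lambda_Z}\sigma.
\]
Thus $e^{t\Lambda_Z}$ preserves the image of $Z$, and acts on it as $\Phi_t$.

\begin{prop}\label{limit}
Suppose the convergence in (B) holds with $s^j=s(t_j)$. Then $\sigma$ is
$Q_Z$-orthonormal, $p(t_j)\to([Z],\Lambda_Z)$, and $\dot p(t_j)\to0$.
\end{prop}

\begin{proof}
The measures $\Omega_{t_j}$ and $\Omega_Z$ all have mass one, so no mass is
lost at the singular set. Hence $\int f_j\,\Omega_{t_j}\to\int f\,\Omega_Z$
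whenever the $f_j$ are uniformly bounded on $X$ and converge to $f$ locally
uniformly on $Z^{\reg}$. Together with (A), this shows that $u_{t_j}\to u_Z$
smoothly on compact sets, and that $u_Z$ and $\Delta u_Z$ are bounded.

Consider the solution $\Phi_t^*\omega_Z$ of the flow on $Z^{\reg}$. Its volume
form is $\Phi_t^*\Omega_Z$ and its Ricci potential is $\Phi_t^*u_Z$. Let
$Q_{Z,t}$ be its inner product. Formulas \eqref{evol} and \eqref{Qdot} hold
for this solution too: pluriharmonic functions on $Z^{\reg}$ are constant
because $Z$ is normal and compact, and the bounds on $u_Z$ and $\Delta u_Z$
justify differentiation under the integral sign. By (A) and (B), all the
integrands in these formulas are uniformly bounded and converge locally.
Therefore
\begin{equation}\label{jet}
\big(Q_{t_j}[s^j],\ \dot Q_{t_j}[s^j],\ \ddot Q_{t_j}[s^j]\big)
\longrightarrow
\big(Q_{Z,t}[\sigma],\ \dot Q_{Z,t}[\sigma],\ \ddot Q_{Z,t}[\sigma]\big)
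\Big|_{t=0}.
\end{equation}
In particular $Q_Z[\sigma]=1$.

The flow of $JV$ preserves $Q_Z$, and
$\LL_{JV}\sigma=\sqrt{-1}\Lambda_Z\sigma$, so $\Lambda_Z$ is Hermitian. A
change of variables gives $Q_{Z,t}[\Phi_t^*\sigma]=1$, that is,
$Q_{Z,t}[\sigma]=e^{-2t\Lambda_Z}$. The right side of \eqref{jet} is thus
$(1,-2\Lambda_Z,4\Lambda_Z^2)$. Now \eqref{frame} yields
\[
\Lambda(t_j)\to\Lambda_Z,\qquad
\dot\Lambda(t_j)\to2\Lambda_Z^2-2\Lambda_Z^2=0.
\]
Finally $x(t_j)\to[Z]$ by (B), and so $\dot x(t_j)\to\Lambda_Z.[Z]=0$.
\end{proof}

\begin{prop}\label{hyp}
The path $p(t)$ satisfies \eqref{star}, (R) and (U).
\end{prop}

\begin{proof}
Every sequence $t_j\to\infty$ has a subsequence to which Proposition
\ref{limit} applies. This proves \eqref{star}, and shows that every point of
$\mathcal C$ has the form $([Z],\Lambda_Z)$.

The formula $\varphi^*\sigma=g_\varphi\sigma$ embeds $\Aut(Z)$ in $G$, and
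sends $\Phi_t$ to $e^{t\Lambda_Z}$. An element of $G$ which fixes $Z$
pointwise is a scalar, since $Z$ is irreducible and spans $\PP^{N-1}$. So the
stabilizer of $[Z]$ is $\C^*\times\Aut(Z)$, and that of $([Z],\Lambda_Z)$ is
$\C^*\times\Aut(Z,V)$. Thus (R) follows from (C).

If two limits satisfy $[Z']\in G.[Z]$, then $Z\cong Z'$. By (C) there is an
isomorphism $\varphi:Z\to Z'$ which matches the metrics and the vector fields.
Then $\varphi^*\sigma'$ is $Q_Z$-orthonormal, so $\varphi^*\sigma'=k\sigma$
with $k\in K$. It follows that $[Z']=k.[Z]$ and
$\Lambda_{Z'}=k\Lambda_Zk^{-1}$. This is (U).
\end{proof}

\subsection{The limit and K-stability}

It remains to recall the sign of the Futaki invariant of a soliton vector
field. This is well known (compare \cite{BW, DeSz}), and we include a direct
proof.

\begin{lem}\label{sign}
If $(Z,\omega_Z,V)$ is a limit of the flow and $V\neq0$, then $\Fut(V)<0$.
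\end{lem}

\begin{proof}
Let $\mathcal E$ be the Aubin-Yau functional on continuous, semipositively
curved metrics on $K_Z^{-1}$. Its cocycle formula and its concavity (see
\cite{BBEGZ}) read
\[
\mathcal E(\Omega')-\mathcal E(\Omega)
=\frac1{n+1}\sum_{k=0}^n\int\log\frac{\Omega}{\Omega'}\,
\Ric(\Omega')^k\wedge\Ric(\Omega)^{n-k}
\leq\int\log\frac{\Omega}{\Omega'}\,\Ric(\Omega)^n .
\]
The middle expression is unchanged when both metrics are pulled back by an
automorphism. So $f(t)=\mathcal E(\Phi_t^*\Omega)-\mathcal E(\Omega)$ does not
depend on $\Omega$. Taking $\Omega=\Omega_{FS}$ shows that $f'(0)$ exists and
equals $-\Fut(V)$. Taking $\Omega=\Omega_Z$ and using \eqref{evol}, we get
\[
f(t)\leq\int_Z\Big(\int_0^t\Phi_\tau^*u_Z\,d\tau\Big)\,\omega_Z^n
\qquad(t\in\R),
\]
with equality at $t=0$. As $u_Z$ is bounded, the right side is differentiable
at $0$, and so the two derivatives agree there. Since
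$\omega_Z^n=c\,e^{u_Z}\Omega_Z$ with $c>0$, and $\int u_Z\,\Omega_Z=0$, this
gives
\[
-\Fut(V)=\int_Zu_Z\,\omega_Z^n=c\int_Zu_Z(e^{u_Z}-1)\,\Omega_Z .
\]
The last integral is positive unless $u_Z=0$. In that case
$\Lambda_Z=-\frac12\dot Q_{Z,0}[\sigma]=0$ by \eqref{Qdot}, and hence $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{hyp}, Theorem \ref{fdthm} applies to $p(t)$. Orthonormal
bases differ by elements of the compact group $K$, so every limit of the flow
arises in (B) with $s^j=s(t_j)$, and defines a point of $\mathcal C$. Since
$\mathcal C$ lies in one $K$-orbit, all limits are isomorphic as varieties. By
(C) they are isomorphic as solitons, and in particular isometric. This proves
(1).

Let $([Z],\Lambda_Z)$, $y$ and $T$ be as in Theorem \ref{fdthm}. The point
$y\in G.x(0)$ represents an embedding of $X$ by $K_X^{-r}$. By (D), each
rational $\zeta$ supplied by that theorem defines a special test configuration
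for $X$ with central fiber $Z$. If $V=0$, then $\omega_Z$ is a weak
K\"ahler-Einstein metric, and $\Fut(\zeta)=0$. If $V\neq0$, then
$\Fut(\Lambda_Z)=\Fut(V)<0$ by Lemma \ref{sign}, and so $\Fut(\zeta)<0$ when
$\zeta$ is close enough to $\Lambda_Z$. This proves (2).

Now let $X$ be K-stable. The invariant in (2) cannot be negative, so $V=0$.
The invariant is then zero, which forces $Z\cong X$. Hence $Z=Z^{\reg}$, and
$\omega_Z$ is a smooth K\"ahler-Einstein metric on $X$. This proves (3).
\end{proof}

\begin{rmk}
Part (2) also shows that the limit is K\"ahler-Einstein whenever $X$ is
K-semistable. The test configuration in (2) depends on choices. The canonical
filtration and the variety $\overline X$ of \cite{CSW} carry finer
information, which Theorem \ref{main} does not require and which we have not
reconstructed.
\end{rmk}

\end{document}
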